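\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The half-space theorem]{A short proof of the half-space theorem
for nearly Euclidean Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper derives the half-space theorem of Cannon, Floyd, Parry and
Pilgrim from one identity for closed 1-forms on a torus. Let $f\co
S^2\to S^2$ be an orientation-preserving branched covering whose
postcritical set $P$ has exactly four points. It is a \emph{nearly
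Euclidean Thurston} (NET) map if all of its critical points are simple,
and it is \emph{Euclidean} if in addition none of them lies in $P$.
Pulling back complex structures gives a self-map $\Sigma_f$ of the
Teichm\"uller space of $(S^2,P)$, which is the upper half-plane $\bH$.
Pulling back a curve of slope $s$ gives a slope $\sigma_f(s)$ and a
multiplier $\delta_f(s)$. The curve is a \emph{Thurston obstruction} if
$\sigma_f(s)=s$ and $\delta_f(s)\ge1$. By Thurston's theorem \cite{DH},
$f$ is equivalent to a rational map precisely when $\Sigma_f$ has a
fixed point, and for hyperbolic orbifolds this happens precisely when
there is no obstruction.

The problem which motivates \cite{CFPP} is that infinitely many slopes
must be tested. Its answer is the half-space theorem
\cite[Theorem 6.7]{CFPP}, which we take to be the main theorem of that
paper. The pullback of a single curve determines a half-space
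$H\subseteq\bH$. No obstruction lies on the ideal boundary of $H$, and
no fixed point of $\Sigma_f$ lies in $H$.

The proof in \cite{CFPP} uses subadditivity of moduli to show that
$\Sigma_f$ maps horoballs into horoballs. It then treats obstructions by
a configuration of tangent horoballs, and fixed points by the fact that
$\Sigma_f$ does not increase distances. Parry \cite[Section 8]{P}
reproved the assertion about obstructions from an inequality between
intersection numbers. He obtains that inequality in three ways: from the
same horoballs, from traces of products of Dehn twists (which also
settles when it is strict), and, for NET maps, by counting intersection
points in a Euclidean model. The count is elementary and gives a sharper
bound for NET maps, but it does not address fixed points of $\Sigma_f$.

Here the two assertions have the same proof. A point of $\bH$ and a
slope each give a closed 1-form on a torus. We integrate the wedge
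product of two such forms and apply the Cauchy--Schwarz inequality. The
argument needs no inequality for moduli, no holomorphy or contraction of
$\Sigma_f$, no tangent horoballs and no structure theory of NET maps. The
two inequalities which it produces are known: they are equivalent to line 6.5 of
\cite{CFPP} and to the inequality of Theorem 5.3 of \cite{P}. The tools
are classical as well, namely Riemann's bilinear relation and the closed
form dual to an annulus \cite{FK}. The use of norms of closed forms in
place of extremal lengths goes back to Accola \cite{A}. What we add is
the identity in Lemma~\ref{lemma:identity}, which yields both
inequalities at once.

Section~\ref{sec:defns} fixes notation. Section~\ref{sec:forms} proves
the identity and the inequalities.

Section~\ref{sec:halfsp} states and proves the half-space theorem,
Theorem~\ref{thm:halfsp}. The statement in \cite{CFPP} includes the two
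endpoints of the ideal boundary of $H$, while the later statements in
\cite{FKK} and \cite{P} omit them. We prove it with the endpoints for
every map which is not Euclidean. Example~\ref{ex:endpoint} shows that
for Euclidean maps it can fail at an endpoint.

Section~\ref{sec:constant} is independent of the rest. It gives a direct
proof of a second principal result of \cite{CFPP}, the algebraic
criterion for $\Sigma_f$ to be constant. We do not revisit the algorithm
in \cite{CFPP} for computing $\sigma_f$.

\section{Definitions and local lifts}\label{sec:defns}

Let $T=\bR^2/\bZ^2$, with coordinates $x$ and $y$. We identify $S^2$
with the quotient of $T$ by $z\mapsto-z$ in such a way that the quotient
map $\pi\co T\to S^2$ preserves orientation and is branched over $P$.

We call a simple closed curve in $S^2\setminus P$ \emph{essential} if it
has two points of $P$ on each side. Such a curve lifts to two disjoint
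curves in $T$, each homologous to $\pm(q,p)$ for some coprime integers
$p$ and $q$. Its \emph{slope} is $p/q\in\bQ\cup\{\infty\}$. All slopes
are written in lowest terms. If $\gamma$ has slope $s$, then the
essential components of $f^{-1}(\gamma)$ are disjoint, so they share a
slope $\sigma_f(s)$. We write $\sigma_f(s)=o$ if there are none. The
\emph{multiplier} $\delta_f(s)$ is the sum of the reciprocals of the
degrees with which they map to $\gamma$. For two slopes we put
$\iota(p/q,r/n)=|pn-qr|$.

The \emph{periods} of a closed 1-form on $T$ are its integrals over the
homology classes $(1,0)$ and $(0,1)$, regarded as a vector in $\bC^2$.
For $v=(a,b)\in\bC^2$ let $\theta_v=a\,dx+b\,dy$, and let $[v,w]$ denote
the determinant of two vectors. Thus
$\theta_v\wedge\theta_w=[v,w]\,dx\wedge dy$.

A point $\tau\in\bH$ stands for the complex structure on $T$ with local
coordinate $x+\tau y$, and for the structure which this induces on
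$S^2$. Fix $\tau$, and put $F=f\circ\pi$. Let $T'$ be the topological
torus $T$ with the complex structure which makes $F\co T'\to S^2$
holomorphic. By definition, $\Sigma_f(\tau)$ is the point $\tau'\in\bH$
such that $T'$ has a holomorphic 1-form $\omega$ with periods
$(1,\tau')$.

If $\alpha$ and $\beta$ are smooth closed 1-forms on $T'$ with periods
$v'$ and $w'$, then
\begin{equation}\label{eq:bilinear}
\int_{T'}\alpha\wedge\beta=[v',w'].
\end{equation}
This is Riemann's bilinear relation. It is evident for
translation-invariant forms, and by Stokes' theorem neither side changes
when an exact form is added to $\alpha$ or $\beta$.

Let $E$ be the finite set $F^{-1}(P)$. Near each point of $T'\setminus
E$ we may write $F=\pi\circ\varphi$, where $\varphi$ is a conformal map
into $T$. We call $\varphi$ a \emph{local lift}. It is unique up to
sign, so $d\mu=\varphi^*(dx\wedge dy)$ is a well-defined area form on
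$T'\setminus E$.

\section{Pullbacks of 1-forms}\label{sec:forms}

We compare closed forms on $T'$ with constant forms on $T$ by means of
local lifts.

\begin{defn}\label{def:density}
Let $v\in\bC^2$ be nonzero. A 1-form $\alpha$ on $T'$ has
\emph{$v$-density} $g$ if $\alpha=g\,\varphi^*\theta_v$ locally on
$T'\setminus E$. Here $g$ changes sign when $\varphi$ does, so $|g|$ and
the product of two densities are well-defined functions. Put
$\|g\|^2=\int|g|^2\,d\mu$. We write $v\xrightarrow{g}v'$ if
$\|g\|<\infty$ and $g$ is a limit, in this norm, of $v$-densities of
smooth closed 1-forms on $T'$ with periods $v'$.
\end{defn}

\begin{lemma}\label{lemma:identity}
If $v\xrightarrow{g}v'$ and $w\xrightarrow{h}w'$, then
\[
[v',w']=[v,w]\int gh\,d\mu .
\]
In particular, $|[v',w']|\le|[v,w]|\,\|g\|\,\|h\|$.
\end{lemma}

\begin{proof}
If $g$ and $h$ are the densities of smooth closed forms $\alpha$ and
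$\beta$, then $\alpha\wedge\beta=[v,w]\,gh\,d\mu$, and the identity is
\eqref{eq:bilinear}. The general case follows by taking limits. The
inequality is that of Cauchy and Schwarz.
\end{proof}

The next lemma supplies the two kinds of densities which we need.

\begin{lemma}\label{lemma:densities}
\begin{enumerate}
\item If $\Sigma_f(\tau)=\tau'$, then $(1,\tau)\xrightarrow{g}(1,\tau')$
for some $g$ with $\|g\|^2=\Imag\tau'/\Imag\tau$.
\item If $\sigma_f(p/q)=p'/q'$ and $\delta=\delta_f(p/q)$, then
$(p,-q)\xrightarrow{g}(p',-q')$ for some real $g$ with
$\|g\|^2=1/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local lifts are conformal, so $\omega=g\,\varphi^*(dx+\tau\,dy)$ for
some $g$. Hence
$\omega\wedge\overline\omega=(\overline\tau-\tau)|g|^2\,d\mu$. By
\eqref{eq:bilinear} the integral of this form is
$\overline{\tau'}-\tau'$. Statement 1 follows.

For statement 2, let $u=px-qy\co T\to\bR/\bZ$. The cylinder
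$C=\{0<u<\frac12\}$ has area $\frac12$, and $\pi$ maps it
homeomorphically onto an annulus in $S^2\setminus P$ whose core has
slope $p/q$. The components of $f^{-1}(\pi(C))$ are annuli, and each one
with an essential core lifts to two annuli in $T'$. Call the resulting
disjoint annuli $C_1,\dots,C_k$. Their cores are homologous to
$\pm(q',p')$. The lift $\varphi_j=(\pi|_C)^{-1}\circ F\co C_j\to C$ is a
covering map of some degree $d_j$, and
\[
\mu(C_j)=\frac{d_j}{2},\qquad \sum_{j=1}^k\frac1{d_j}=2\delta .
\]

Let $\psi$ be a smooth function with compact support in $(0,\frac12)$
and integral $\frac12$. The form $\beta_j=\varphi_j^*(\psi(u)\,du)$,
extended by zero, is smooth and closed on $T'$. Its integral over a
closed curve is half the signed number of times that the curve crosses
$C_j$. So its periods are $\frac12\epsilon_j(p',-q')$ for a sign
$\epsilon_j$, and the form
\[
\sum_{j=1}^k\frac{\epsilon_j}{\delta d_j}\,\beta_j
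\]
has periods $(p',-q')$. Let $\psi$ tend boundedly and pointwise to $1$.
The $(p,-q)$-densities of these forms converge in norm to the density
$g$ which equals $\epsilon_j/(\delta d_j)$ on $C_j$, relative to
$\varphi_j$, and vanishes elsewhere. Finally,
\[
\|g\|^2=\sum_{j=1}^k\frac{d_j}{2}\cdot\frac1{\delta^2d_j^2}
=\frac1\delta .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:ineqs}
Let $s=p/q$ be a slope with $\sigma_f(s)=s'=p'/q'\ne o$.
\begin{enumerate}
\item If $\Sigma_f(\tau)=\tau'$, then
\[
\delta_f(s)\,\frac{|p'\tau'+q'|^2}{\Imag\tau'}\le
\frac{|p\tau+q|^2}{\Imag\tau}.
\]
\item If $t\ne s$ is a slope with $\sigma_f(t)=t'\ne o$, then
\[
\delta_f(s)\,\delta_f(t)\,\iota(s',t')^2\le\iota(s,t)^2 .
\]
\item Equality in statement 2 implies that $f$ is Euclidean.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g$ be the density which Lemma~\ref{lemma:densities} attaches to
$s$. Lemma~\ref{lemma:identity} gives statement 1 when $h$ is the
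density attached to $\tau$. It gives statement 2 when $h$ is the density
attached to $t$, the choice of $\tau$ then being arbitrary.

Statement 3 is needed only for the two endpoints in
Theorem~\ref{thm:halfsp}. Since $\iota(s,t)\ne0$, equality in statement
2 is equality in the Cauchy--Schwarz inequality. So $g$ is almost
everywhere a constant multiple of $h$. Write $t=r/n$. On a small
rectangle about any point of $T'\setminus E$, use as coordinates the
pullbacks of $px-qy$ and $rx-ny$ under a local lift. By construction,
$g$ depends only on the first coordinate and $h$ only on the second.
Hence, after a change on a null set, $g$ is locally constant. As
$T'\setminus E$ is connected and $\|g\|>0$, it never vanishes.

The local lifts for which $g>0$ therefore fit together to give a
holomorphic map $\varphi\co T'\setminus E\to T$ with
$\pi\circ\varphi=f\circ\pi$. Each point of $P$ has one preimage under
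$\pi$, so $\varphi$ extends continuously, hence holomorphically, over
$E$. A nonconstant holomorphic map of tori is unramified. Thus all local
degrees of $f\circ\pi$ are at most $2$. Since $\pi$ has local degree $2$
over $P$, the critical points of $f$ are simple and lie outside $P$.
\end{proof}

\section{Half-spaces in Teichm\"uller space}\label{sec:halfsp}

Let $d$ be the hyperbolic metric on $\bH$. For a half-space $H$, let
$\partial_\infty H$ be the closed arc of points in $\bR\cup\{\infty\}$
which are limits of points of $H$. For $m>0$ define the horoball
\[
B_m(p/q)=\Big\{\tau\in\bH:\frac{\Imag\tau}{|p\tau+q|^2}>m\Big\},
\]
which is based at $-q/p$. Remark~\ref{remark:modulus} checks that this
agrees with the definition in \cite{CFPP}.

\begin{thm}[Half-space theorem]\label{thm:halfsp}
Let $f$ be a Thurston map with exactly four postcritical points, for
instance a NET map. Suppose that $\sigma_f(p/q)=p'/q'\notin\{p/q,o\}$,
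and let $\delta=\delta_f(p/q)$.
\begin{enumerate}
\item The closed horoballs $B=\overline{B_m(p/q)}$ and
$B'=\overline{B_{\delta m}(p'/q')}$ are disjoint for all large $m$.
Whenever they are disjoint, the set
$H=\{\tau\in\bH:d(\tau,B)<d(\tau,B')\}$ is given by
\[
H=\{\tau\in\bH:|p\tau+q|^2<\delta\,|p'\tau+q'|^2\}.
\]
It is an open hyperbolic half-space, and it does not depend on $m$.
\item Suppose that $\sigma_f(t)=t$ and $-1/t\in\partial_\infty H$. Then
$\delta_f(t)<1$, except that $\delta_f(t)=1$ is possible when $f$ is
Euclidean and $-1/t$ is an endpoint of $\partial_\infty H$.
\item No fixed point of $\Sigma_f$ lies in $H$.
\end{enumerate}
\end{thm}

\begin{proof}
As $m\to\infty$ the two horoballs shrink to their distinct base points,
so they are eventually disjoint. A matrix in $\mathrm{SL}(2,\bZ)$ with
bottom row $(p,q)$ takes $\tau$ to a point with imaginary part
$\Imag\tau/|p\tau+q|^2$, and so it takes $B$ to $\{z:\Imag z\ge m\}$.
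Hence $d(\tau,B)=\max(0,a)$, and likewise $d(\tau,B')=\max(0,a')$, where
\[
a=\log\frac{m|p\tau+q|^2}{\Imag\tau},\qquad
a'=\log\frac{\delta m|p'\tau+q'|^2}{\Imag\tau}.
\]
If $B$ and $B'$ are disjoint, then at least one of $a$ and $a'$ is
positive, so $\tau\in H$ exactly when $a<a'$. This is the stated
formula. For one choice of sign, $M(\tau)=\pm(p\tau+q)/(p'\tau+q')$ is
an isometry of $\bH$, and it maps $H$ onto the half-space
$\{z\in\bH:|z|^2<\delta\}$. Statement 1 follows.

For statement 2, put $s=p/q$ and $s'=p'/q'$. We have $t\ne s$ because
$\sigma_f$ does not fix $s$. Since $|M(-1/t)|=\iota(s,t)/\iota(s',t)$,
Theorem~\ref{thm:ineqs} and the hypothesis $-1/t\in\partial_\infty H$
give
\[
\delta\,\delta_f(t)\,\iota(s',t)^2\le\iota(s,t)^2\le
\delta\,\iota(s',t)^2 .
\]
The middle term is positive, so $\delta_f(t)\le1$. If $\delta_f(t)=1$,
then both inequalities are equalities. The first makes $f$ Euclidean,
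and the second makes $-1/t$ an endpoint of $\partial_\infty H$.

Statement 3 is statement 1 of Theorem~\ref{thm:ineqs} with $\tau'=\tau$.
\end{proof}

\begin{ex}\label{ex:endpoint}
The exception in statement 2 does occur. Let $f$ be induced by the
endomorphism $L(x,y)=(2x+y,2y)$ of $T$. Each ramification point of $\pi$
has four preimages under $L$, at most two of which are ramification
points. So all four branch points of $\pi$ are critical values of $f$,
and $f$ is a Euclidean NET map of degree $4$. Since $L(1,0)=2(1,0)$, a
curve of slope $0$ pulls back to two curves of slope $0$, each mapping
with degree $2$. It is an obstruction with multiplier $1$. Since
$L(-1,2)=4(0,1)$, we have $\sigma_f(\infty)=-2$ and
$\delta_f(\infty)=\frac14$. The half-space for slope $\infty$ is
\[
H=\{\tau:4|\tau|^2<|2\tau-1|^2\}=\{\tau:\Real\tau<\tfrac14\},
\]
and the point $\infty$, which corresponds to the obstruction, is an
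endpoint of $\partial_\infty H$.
\end{ex}

\begin{remark}\label{remark:modulus}
In \cite{CFPP} the set $B_m(p/q)$ is introduced as the set of $\tau$ for
which the curves of slope $p/q$ in $\bC/\langle1,\tau\rangle$ have
modulus greater than $m$. The modulus is $\inf_\rho A_\rho/L_\rho^2$,
where $A_\rho$ is the area of the metric $\rho|dz|$ and $L_\rho$ is the
infimum of the lengths of these curves. Put $\ell=|p\tau+q|$. The choice
$\rho=1$ gives the value $\Imag\tau/\ell^2$. For any $\rho$, integration
over the parallel closed geodesics gives
$L_\rho\Imag\tau/\ell\le\iint\rho\le(A_\rho\Imag\tau)^{1/2}$. So the
modulus is $\Imag\tau/\ell^2$, and the two definitions agree.
\end{remark}

\section{Constant Teichm\"uller maps}\label{sec:constant}

Theorem 10.2 of \cite{CFPP} is proved there by combining a count of the
components of pullbacks of curves with the general characterization of
constant pullback maps in \cite[Theorem 5.1]{BEKP}. We bypass both by
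expanding a cross-ratio. The expansion, and its use to show that the
cross-ratio is not constant, are due to Bogomolov and Fu
\cite[Lemma 4]{BF}, who reach the converse through a computer-assisted
classification. We get the converse from the maximum principle. The idea
of using a bounded holomorphic function for this purpose comes from
\cite{BEKP}.

The theorem is stated for a NET map $f$ presented as follows. There are
lattices $\Lambda_1\subseteq\Lambda_2$ in $\bR^2$ and quotient maps
$\pi_j\co\bR^2\to S^2$ for the groups
$\{z\mapsto2\lambda\pm z:\lambda\in\Lambda_j\}$ such that
$f\circ\pi_1=\pi_2$ and $P=\pi_2(\Lambda_2)$. Since $f(P)\subseteq P$,
the set $\pi_1^{-1}(P)$ lies in $\Lambda_2$. Its image in the finite
group $A=\Lambda_2/2\Lambda_1$ is a union of four disjoint sets,
$K=\{\pm h_1\}\cup\dots\cup\{\pm h_4\}$.

For a homomorphism $\chi\co A\to\bR/\bZ$, call the distance from
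$\chi(h_k)$ to $0$ the \emph{height} of $h_k$. The set $K$ is
\emph{nonseparating} if the middle two of the four heights are equal for
every $\chi$ with cyclic kernel. This restates the definition in
\cite{CFPP}. Indeed, a cyclic subgroup with cyclic quotient of order
$n$, together with a generator of the quotient, amounts to such a $\chi$
taking the generator to $1/n$. The coset numbers of \cite{CFPP} are then
$n$ times the heights.

\begin{lemma}\label{lemma:basis}
A homomorphism $\chi\co A\to\bR/\bZ$ has cyclic kernel if and only if it
is the second coordinate, modulo $1$, for some positively oriented basis
of $2\Lambda_1$.
\end{lemma}

\begin{proof}
The kernel of a coordinate is a finite subgroup of a circle, so it is
cyclic. For the converse, choose coordinates in which $2\Lambda_1=\bZ^2$
and $\Lambda_2=\frac1m\bZ\oplus\frac1n\bZ$ with $m\mid n$. Then
$\chi(x,y)=ax+by$ for integers $a$ and $b$, and we may take $b\ne0$. No
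prime $l$ divides all of $a$, $b$ and $m$, for otherwise the kernel
would contain $(\frac1l,0)$ and $(0,\frac1l)$. Let $c$ be the product of
the primes which divide $b$ but not $a$. Then $a+cm$ is prime to $b$. So
$(a+cm)x+by$, which also induces $\chi$, is the second coordinate for
some basis of $\bZ^2$. Changing the sign of the first basis vector
corrects the orientation if necessary.
\end{proof}

\begin{thm}\label{thm:constant}
The map $\Sigma_f$ is constant exactly when $K$ is nonseparating.
\end{thm}

\begin{proof}
A point of Teichm\"uller space is a linear complex structure on $\bR^2$,
pushed to $S^2$ by $\pi_2$. Its pullback under $f$ is the same structure
pushed to $S^2$ by $\pi_1$. The Weierstrass function $\wp$ of
$2\Lambda_1$ identifies the latter sphere with $\widehat\bC$ and takes
$P$ to the four points $\wp(h_k)$. Their cross-ratio $R$ is a
holomorphic function on Teichm\"uller space. It is the composition of
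$\Sigma_f$, which is continuous \cite{DH}, with the covering map from
Teichm\"uller space to moduli space. So $\Sigma_f$ is constant exactly
when $R$ is.

Let $e=(e_1,e_2)$ be a positively oriented basis of $2\Lambda_1$, and
let $R_e$ be $R$ written in the coordinate $\tau=e_2/e_1$. Represent
$\pm h_k$ by $x_ke_1+y_ke_2$ with $0\le y_k\le\frac12$, so that the
$y_k$ are the heights for the second coordinate. Put
$Q^y=e^{2\pi i\tau y}$ and $\zeta_k=e^{2\pi ix_k}$. By the Fourier
expansion of $\wp$ \cite[Theorem I.6.2]{S}, an affine map depending only
on $\tau$ takes the points $\wp(h_k)$ to the points
\[
X_k=\sum_{n\in\bZ}\frac{\zeta_kQ^{n+y_k}}{(1-\zeta_kQ^{n+y_k})^2}.
\]
All $x_k$ and $y_k$ lie in $\frac1N\bZ$, where $N=|A|$. Hence there are
only finitely many functions $R_e$, and each is a holomorphic function
of $z=Q^{1/N}$ on $0<|z|<1$.

For $h_k\ne0$, the terms $n=0$ and $n=-1$ show that
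$X_k=a_kQ^{y_k}+{}$higher powers of $Q$, where
\[
a_k=\begin{cases}
(\zeta_k+\zeta_k^{-1}-2)^{-1}&\text{if }y_k=0,\\
\zeta_k&\text{if }0<y_k<\frac12,\\
\zeta_k+\zeta_k^{-1}&\text{if }y_k=\frac12.
\end{cases}
\]
The pair $(y_k,a_k)$ determines $\pm h_k$, and $a_k\ne0$ when
$y_k<\frac12$. So for $j\ne k$ the difference $X_j-X_k$ has order
exactly $\min(y_j,y_k)$ in $Q$. If $h_k=0$, then $X_k=\infty$ and the
differences involving $X_k$ drop out of the cross-ratio; since $y_k=0$,
the same count of orders applies. Number the points so that
$y_1\le y_2\le y_3\le y_4$. The products
\[
(X_1-X_2)(X_3-X_4),\quad(X_1-X_3)(X_2-X_4),\quad(X_1-X_4)(X_2-X_3)
\]
have orders $y_1+y_3$, $y_1+y_2$ and $y_1+y_2$. In any ordering of the
four points, the cross-ratio is a quotient of two of these products, up
to sign. If $y_2<y_3$, then one such cross-ratio tends to $0$ with $z$,
and so $R$ is not constant. If $y_2=y_3$, then $R_e$ extends
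holomorphically to $z=0$.

By Lemma~\ref{lemma:basis} it remains to show that $R$ is constant if
$y_2=y_3$ for every $e$. Every lattice in $\bC$ has a basis with
$\Imag(e_2/e_1)\ge\sqrt3/2$. So every value of $R$ is taken by one of
the finitely many functions $R_e$ on the disk $|z|\le
e^{-\pi\sqrt3/N}$. Each $|R_e|$ attains its maximum over this disk on
the boundary circle, and hence at a point of Teichm\"uller space. Thus
$|R|$ attains a global maximum, and $R$ is constant.
\end{proof}

\end{document}
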